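\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}[definition]{Algorithm}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\defterm}[1]{\textit{#1}}
\newcommand{\elt}[1]{\overline{#1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\emptyword}{\varepsilon}
\newcommand{\wid}[1]{\lVert #1\rVert}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gD}{\mathrel{\mathcal{D}}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}

\begin{document}

\title{Finiteness, growth, and cancellativity of\\ word-hyperbolic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
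\maketitle

\begin{abstract}
This paper answers the six questions that Cain \& Pfeiffer posed on decision problems for word-hyperbolic semigroups. Finiteness is shown to be undecidable, even for word-hyperbolic semigroups satisfying $x^4=0$. This follows from a simulation theorem: every effectively closed subshift is a letter-to-letter image, with the same entropy, of a subshift defined by a context-free set of forbidden words. The same theorem shows that the growth rates of word-hyperbolic semigroups are exactly the right-computable real numbers that are at least $1$. Being regular, being inverse, and admitting a word-hyperbolic structure with uniqueness are also undecidable. On the other hand, algorithms are given that decide left-, right-, and two-sided cancellativity, the existence of a zero, and Green's relations $\mathcal D$ and $\mathcal J$. Every left- or right-cancellative word-hyperbolic semigroup is shown to admit a structure with uniqueness.
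\end{abstract}

\section{Introduction}

A group is hyperbolic in the sense of Gromov \cite{gromov} precisely when its multiplication table, written in terms of some regular language of representatives, is context-free \cite{gilman}. Duncan \& Gilman \cite{dg} took this condition as the definition of a word-hyperbolic semigroup. Later work has dealt with the relationship to automaticity \cite{hkot}, with rewriting systems \cite{cm}, and with free products \cite{nb}.

Cain \& Pfeiffer \cite{cp} asked what can be computed from a word-hyperbolic structure. They showed that isomorphism and automaticity are undecidable, and that one can recognize monoids, groups, completely simple semigroups, Clifford semigroups, and free semigroups. They left six numbered questions. These concern finiteness, cancellativity, being regular or inverse, the existence of a zero, Green's relations $\mathcal D$ and $\mathcal J$, and the existence of a structure in which each element has a unique representative. This paper answers all six. (It does not consider their informal question about the running time of the word problem.)

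The main negative result is that \emph{finiteness is undecidable} (Theorem~\ref{thm:finite}). Finiteness is easily decided for hyperbolic groups and for automatic semigroups, because these have regular languages of unique representatives \cite{epstein,crrt}. The semigroups used here are Rees quotients of free semigroups by context-free ideals. The difficulty is that the usual encodings of computations by context-free languages always yield infinite quotients, since no error is visible inside a long stretch of blank tape. One needs context-free constraints that force longer and longer computations to begin inside \emph{every} sufficiently long word.

Such constraints are constructed in Section~\ref{sec:sim}, and they give much more than undecidability. Theorem~\ref{thm:sim} shows that context-free sets of forbidden words simulate arbitrary recursively enumerable ones, with no change of entropy. It follows that \emph{the growth rates of word-hyperbolic semigroups are exactly the right-computable reals that are at least~$1$} (Theorem~\ref{thm:growth}). Hyperbolic groups, by contrast, have rational growth series \cite{cannon,gromov}.

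These results are one-dimensional counterparts of three theorems on multidimensional subshifts of finite type: the undecidability of the domino problem \cite{berger}, the simulation of effectively closed subshifts \cite{hochman,drs,as}, and the characterization of entropies \cite{hm}. The idea of placing computations on all levels of a hierarchy goes back to Berger \cite{berger} and Hooper \cite{hooper}. Salo \cite{salo} used nested brackets to make a hierarchy visible to a pushdown automaton, for a model-checking problem in a given subshift. Here the hierarchy itself has to be enforced by a context-free language.

The main positive result is that \emph{left-, right-, and two-sided cancellativity are decidable} (Theorem~\ref{thm:canc}). The proof shows that a word-hyperbolic semigroup that is cancellative on one side has a computable structure with uniqueness. Duncan \& Gilman \cite[Question~2]{dg} asked whether such structures always exist for monoids, and Cain \& Maltcev \cite{cm} showed that in general they do not. Green's relations $\mathcal D$ and $\mathcal J$ and the existence of a zero are also decidable (Section~\ref{sec:green}), while being regular and being inverse are not (Section~\ref{sec:regular}). For automatic semigroups, cancellativity, $\mathcal D$, and $\mathcal J$ are undecidable \cite{cain,otto}. So on these problems, as on finiteness, the two classes behave in opposite ways.

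Some remaining problems are collected in Section~\ref{sec:open}.

\section{Preliminaries}

For background, see \cite{hu} on context-free languages, \cite{berstel} on rational relations, and \cite{howie} on semigroups. The empty word is $\emptyword$ and the reversal of a word $u$ is $u^\rev$. Relations are composed from left to right.

\subsection{Word-hyperbolic structures}

Let $A$ be a finite alphabet representing a generating set of a semigroup $S$, and write $\elt u$ for the element represented by $u\in A^+$. A \defterm{word-hyperbolic structure} for $S$ is a triple $(A,L,M)$, where $L\subseteq A^+$ is a regular language mapping onto $S$ and
\[
M=\{u\#_1v\#_2w^\rev : u,v,w\in L,\ \elt u\,\elt v=\elt w\}
\]
is context-free. It is a structure \defterm{with uniqueness} if $L$ maps bijectively onto $S$.

The input to a decision problem is an \defterm{interpreted} structure in the sense of \cite[\S~3]{cp}, given by an automaton for $L$ and a grammar for $M$. As shown there, one may assume that $A\subseteq L$ and that distinct letters represent distinct elements. All input structures below have these two properties. From such a structure one can solve the word problem and decide Green's relations $\mathcal R$ and $\mathcal L$ \cite[\S\S~7--8]{cp}.

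\subsection{Grammars and transducers}
\label{sec:grammars}

The standard closure properties of regular languages, context-free languages, and rational relations are effective, and are used without comment. It is decidable whether a rational relation is a partial function \cite{schutz}.

Suppose every word of a non-empty context-free language contains the symbol $\#$ exactly once. Take a grammar for it in Chomsky normal form with no useless symbols. Each non-terminal is then either \defterm{central}, deriving only words that contain $\#$, or \defterm{lateral}, deriving only words that do not. In a derivation tree, the central nodes form the path from the root to $\#$. The \defterm{yield} of a node is the word derived from it in that tree.

\subsection{Subshifts}

A finite or infinite word \defterm{avoids} a language $K\subseteq A^+$ if none of its factors lies in $K$. The \defterm{subshift} $X(K)$ is the set of words in $A^{\mathbb Z}$ that avoid $K$. By compactness, it is empty if and only if only finitely many finite words avoid $K$. A subshift is \defterm{effectively closed} if it equals $X(W)$ for some recursively enumerable $W$. If the members of a non-empty subshift have $p(n)$ factors of length $n$, its \defterm{entropy} is $\lim_n \frac1n\log_2p(n)$. A real number is \defterm{right-computable} if it is the infimum of a computable sequence of rationals.

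\section{Simulating subshifts}
\label{sec:sim}

Throughout this section, $\Delta$ is a finite alphabet and $W\subseteq\Delta^+$ is a recursively enumerable language, given by a machine that enumerates it. The strategy is to write the history of that machine on a hierarchy of brackets. The history then announces the words of $W$, and a pushdown automaton can compare them with a second track.

The first lemma is a variant of the standard argument on invalid computations \cite[\S~8.6]{hu}.

\begin{lemma}
\label{lem:history}
There are an alphabet $B\supseteq\Delta\cup\{\langle,\rangle\}$ and an infinite word $h=h_1h_2\cdots$ over $B$ such that:
\begin{enumerate}
\item for $g\in\Delta^+$, the word $\langle g^\rev\rangle$ is a factor of $h$ if and only if $g\in W$;
\item the words in $B^*$ that are not prefixes of $h$ form a context-free language, for which a grammar can be computed.
\end{enumerate}
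\end{lemma}

\begin{proof}
Take a deterministic Turing machine with a one-way infinite tape, initially blank, that runs forever and enumerates $W$. Whenever it finds a word $g\in W$, it writes $\langle g^\rev\rangle$ on unused cells, moves its head off this word, and then erases it. The symbol $\langle$ has no other use, and is written last and erased first. Let $\alpha_t$ be the contents of the first $t+1$ cells at time $t$, with the scanned symbol replaced by a new letter recording both that symbol and the state. Let $h=\$\alpha_0\$\alpha_1\$\cdots$, where $\$$ is a new letter. Then (1) holds.

For $1\le i\le|\alpha_t|+1$, the $i$-th letter of $\alpha_{t+1}$ is a fixed function of the contents of positions $i-1,i,i+1$ of $\alpha_t$, where a position outside $\alpha_t$ counts as empty. Extend this function arbitrarily to all triples. Any $\$$-free word $x$ then prescribes a letter for each of the positions $1,\ldots,|x|+1$; let it also prescribe $\$$ for position $|x|+2$.

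Considering the first wrong letter shows that a word fails to be a prefix of $h$ precisely in the following two cases. Either it disagrees with $\$\alpha_0\$$ in one of its first three positions, or it has a factor $\$x\$ya$ in which $x$ and $y$ are $\$$-free, $|y|\le|x|+1$, and the letter $a$ differs from the one that $x$ prescribes for position $|y|+1$. A pushdown automaton detects such a factor by guessing the position in $x$, counting up to it on the stack, remembering the nearby letters, and counting down along $y$.
\end{proof}

Let $C=B\cup\{\up,\down\}$, where $\up$ and $\down$ are new letters. The letters of $B$ are \defterm{opening} and the letters $\up,\down$ are \defterm{closing}. Any opening letter may be matched with any closing letter. In the rest of this section, $b$ and $c$ (with or without primes or subscripts) denote opening and closing letters, respectively.

\begin{definition}
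A \defterm{forest} is a possibly empty product of trees, and a \defterm{tree} is a word $bFc$ in which $F$ is a forest, called its \defterm{interior}. A forest factors uniquely as a product of trees $F=T_1\cdots T_m$, and these are called the trees \defterm{of} $F$. Its \defterm{width} is $\wid F=m$. Let $\lambda(F)$ be the word formed by the first letters of $T_1,\ldots,T_m$, and let $\kappa(F)$ be the word formed by their last letters.

Define forests $\Phi_m$ recursively by $\Phi_0=\emptyword$ and $\Phi_m=T_1\cdots T_m$, where
\[
T_i=\begin{cases}
h_i\,\Phi_{i-1}\,\up & \text{if } i\le\lceil m/2\rceil,\\
h_i\,\Phi_{m-i}\,\down & \text{otherwise.}
\end{cases}
\]
\end{definition}

Notice that the interior of $T_i$ has width $\min\{i-1,m-i\}$. It is thus at most the number of trees on either side of $T_i$.

Let $K_0$ consist of all words of the following forms, where $F$, $F'$, and $G$ range over forests:
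\begin{enumerate}
\item[(K1)] $bFb'F'b''$ with $\wid F\le\wid{F'}$;
\item[(K2)] $cFc'F'c''$ with $\wid F\ge\wid{F'}$;
\item[(K3)] $bFc\,G\,b'F'c$ with $\wid F=\wid{F'}$ (the two letters $c$ being equal);
\item[(K4)] $bFc$ where $\lambda(F)$ is not a prefix of $h$;
\item[(K5)] $bFc$ where $\kappa(F)\ne\up^{\lceil m/2\rceil}\down^{\lfloor m/2\rfloor}$ for $m=\wid F$;
\item[(K6)] $bFb'F'\up$ or $bF\down F'c$, with $\wid F\ne\wid{F'}$.
\end{enumerate}

\begin{lemma}
\label{lem:sound}
The language $K_0$ is effectively context-free, and every $\Phi_m$ avoids it.
\end{lemma}

\begin{proof}
The set of trees is context-free, as are the sets of trees with a given first or last letter. Each family above is obtained by substituting these sets into a context-free language. For (K4) this uses Lemma~\ref{lem:history}(2). Each of the other families involves a single comparison of two numbers.

Every tree that is a factor of $\Phi_m$ has some $\Phi_j$ as its interior, so $\Phi_m$ has no factor of type (K4) or (K5). In a factor $bFc\,G\,b'F'c$, the two displayed trees are distinct trees of one forest $\Phi_j$ and end in the same letter. Their interiors therefore have different widths, which excludes (K3).

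Consider a factor $bFb'$. The letter $b$ opens a tree with some interior $\Phi_j$, and $b'$ opens tree number $\wid F+1$ of $\Phi_j$. The interior of this last tree has width at most $\wid F$, and exactly $\wid F$ if the tree ends in $\up$. If $F'b''$ follows, this interior has more than $\wid{F'}$ trees, so $\wid{F'}<\wid F$. This excludes (K1) and the first form in (K6).

Symmetrically, in a factor $c'F'c''$ the letter $c'$ closes a tree whose interior has width at most $\wid{F'}$, and exactly $\wid{F'}$ if $c'=\down$. This excludes (K2) and the second form in (K6).
\end{proof}

\begin{lemma}
\label{lem:forced}
The following hold.
\begin{enumerate}
\item Every tree that avoids $K_0$ has the form $b\Phi_mc$.
\item For each $m$, every sufficiently long word that avoids $K_0$ has a factor $b\Phi_jc$ with $j\ge m$.
\item The number of words of length $n$ that avoid $K_0$ is $2^{o(n)}$.
\item No word $u^4$ with $u\in C^+$ avoids $K_0$.
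\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use induction on length. Let $bT_1\cdots T_mc$ avoid $K_0$, where the $T_i$ are trees. By (K4) and (K5), each $T_i$ has the same first and last letters as the $i$-th tree of $\Phi_m$. By induction its interior is some $\Phi_j$. By (K6), $j=i-1$ if $T_i$ ends in $\up$, and $j=m-i$ if it ends in $\down$. Hence $T_1\cdots T_m=\Phi_m$.

Matching brackets gives any word $u\in C^*$ a unique factorization
\begin{equation}
\label{eq:fact}
u=G_0c_1G_1\cdots c_rG_r\,b_1G_{r+1}\cdots b_sG_{r+s}
\end{equation}
in which the $G_i$ are forests and $r,s\ge0$. The \defterm{pieces} of $u$ are the $r+s$ unmatched letters and the trees of the forests $G_i$. Suppose that $u$ avoids $K_0$. By (K2) and (K1),
\begin{equation}
\label{eq:mono}
\wid{G_1}<\cdots<\wid{G_{r-1}},\qquad \wid{G_{r+1}}>\cdots>\wid{G_{r+s-1}}.
\end{equation}
Hence at most five of the $G_i$ have any given width. By (K3), at most two trees of any one $G_i$ have interiors of a given width.

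For (2), suppose that every tree occurring in $u$ has interior of width less than $m$. Then each $G_i$ has width at most $2m$, so there are at most $5(2m+1)$ of them. The number of pieces is thus bounded in terms of $m$. By (1), so is the length of each piece. Therefore $|u|$ is bounded.

For (3), let $|u|=n$, and list the trees of $G_i$ in order of the widths of their interiors. The $j$-th has interior of width at least $\lfloor(j-1)/2\rfloor$, and so has length at least $j$. Thus $|G_i|\ge\wid{G_i}(\wid{G_i}+1)/2$. Let $d$ be a positive integer. Separating the forests of width less than $d$ from the others shows that the number of pieces is at most
\[
\sum_i\bigl(\wid{G_i}+1\bigr)\le5d^2+2n/d .
\]
For $d=\lceil n^{1/3}\rceil$ this is $O(n^{2/3})$. By (1), a piece is either a letter or is determined by two letters and an integer at most $n$. So there are $2^{O(n^{2/3}\log n)}$ possibilities for $u$.

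For (4), factor $u$ as in \eqref{eq:fact} and move the prefix $G_0c_1\cdots G_{r-1}c_r$ to the end. This gives a cyclic conjugate $v$ of $u$ whose unmatched letters, if any, are all opening or all closing. The word $v^3$ is a factor of $u^4$. If $v$ is a forest, then $v^2$ has a factor of type (K3). Otherwise, the forest lying between the last unmatched letter of one copy of $v$ and the first unmatched letter of the next occurs twice in the factorization \eqref{eq:fact} of $v^3$. So $v^3$ violates \eqref{eq:mono} and does not avoid $K_0$.
\end{proof}

A word over $C\times\Delta$ is identified with a pair of words of equal length, called its first and second \defterm{tracks}.

\begin{theorem}
\label{thm:sim}
There is an algorithm that takes a machine enumerating a language $W\subseteq\Delta^+$ and outputs an alphabet $C$ and a context-free grammar for a language $K$ over $C\times\Delta$ such that
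\[
X(K)=Z\times X(W)
\]
for some non-empty subshift $Z\subseteq C^{\mathbb Z}$ of entropy zero. Furthermore, every word in $K$ has length at least $2$, and no fourth power of a non-empty word avoids $K$.
\end{theorem}

\begin{proof}
Let $Z=X(K_0)$. It is non-empty by Lemma~\ref{lem:sound}, since $|\Phi_m|\ge2m$. It has entropy zero by Lemma~\ref{lem:forced}(3).

Let $K_1$ consist of the words $xyz$ over $C\times\Delta$ such that, for some $g\in\Delta^+$:
\begin{itemize}
\item the first track of $x$ is a tree $bFc$, and $\langle g^\rev\rangle$ is a factor of $\lambda(F)$;
\item the second track of $z$ is $g$.
\end{itemize}
This language is context-free. A pushdown automaton uses its stack to match the brackets inside each tree of $F$. It guesses which trees of $F$ carry the factor $\langle g^\rev\rangle$, and leaves the letters of $g^\rev$ on the stack, below the brackets being matched. It then skips $y$ and pops these letters against the second track of $z$.

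Let $K$ consist of $K_1$ and all words whose first track is in $K_0$. The last sentence of the theorem follows from the definitions and Lemma~\ref{lem:forced}(4).

Suppose $(\zeta,\xi)\in Z\times X(W)$. For every tree $bFc$ occurring in $\zeta$, the word $\lambda(F)$ is a prefix of $h$. If it has a factor $\langle g^\rev\rangle$ with $g\in\Delta^+$, then $g\in W$, and so $g$ does not occur in $\xi$. Hence $(\zeta,\xi)$ avoids $K$.

Conversely, suppose $(\zeta,\xi)$ avoids $K$. Then $\zeta\in Z$. Suppose some $g\in W$ occurs in $\xi$. Choose $m$ so that $\langle g^\rev\rangle$ is a factor of $h_1\cdots h_m$. By Lemma~\ref{lem:forced}(2), $\zeta$ has a factor $b\Phi_jc$ with $j\ge m$ lying wholly to the left of the occurrence of $g$. Since $\lambda(\Phi_j)=h_1\cdots h_j$, this gives a factor of $(\zeta,\xi)$ in $K_1$, which is a contradiction. So $\xi\in X(W)$.
\end{proof}

In particular, projection to the second track maps $X(K)$ onto $X(W)$, and the two subshifts have the same entropy when they are non-empty.

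\section{Finiteness, uniqueness \& growth}
\label{sec:finite}

Given $W$, let $K$ be as in Theorem~\ref{thm:sim}, and let $A=C\times\Delta$ and $I=A^*KA^*$. Let $S_W$ be the Rees quotient $A^+/I$. Its elements are a zero and the non-empty words that avoid $K$. (Morse \& Hedlund \cite{mh} used quotients of this kind to construct infinite finitely generated nil semigroups.)

\begin{lemma}
\label{lem:rees}
The semigroup $S_W$ has an interpreted word-hyperbolic structure that is computable from a machine enumerating $W$. It satisfies $x^4=0$, and it is finite if and only if $X(W)$ is empty.
\end{lemma}

\begin{proof}
Take $L=A^+$. The corresponding multiplication table is
\[
\{u\#_1v\#_2(uv)^\rev:u,v\in A^+\}\cup\{u\#_1v\#_2w^\rev:u,v\in A^+,\ uv\in I,\ w\in I\},
\]
which is context-free because $I$ is. No letter lies in $I$, so distinct letters represent distinct elements. Every fourth power lies in $I$. Finally, $S_W$ is finite if and only if $X(K)=Z\times X(W)$ is empty, and $Z$ is non-empty.
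\end{proof}

\begin{theorem}
\label{thm:finite}
No algorithm decides, from an interpreted word-hyperbolic structure, whether the semigroup it describes is finite. This remains true for semigroups satisfying $x^4=0$.
\end{theorem}

\begin{proof}
Given a Turing machine, let $\Delta=\{a\}$. Let $W=\{a\}$ if the machine halts on the empty input, and let $W=\emptyset$ otherwise. A machine enumerating $W$ can be constructed from the given one. By Lemma~\ref{lem:rees}, $S_W$ is finite if and only if the given machine halts.
\end{proof}

In terms of languages, the proof shows that it is undecidable whether a given context-free language is avoided by some infinite word.

\begin{theorem}
\label{thm:unique}
No algorithm decides, from an interpreted word-hyperbolic structure, whether the semigroup it describes admits a word-hyperbolic structure with uniqueness.
\end{theorem}

\begin{proof}
A finite semigroup admits such a structure, with one letter for each element. Suppose that $S_W$ is infinite and that a regular language $N$, over any finite generating set, maps bijectively onto it. By the pumping lemma, $N$ contains $px^iq$ for all $i$, for some words $p,x,q$ with $x\neq\emptyword$. But $px^4q$ and $px^5q$ both represent zero, which is a contradiction. So $S_W$ admits a structure with uniqueness if and only if it is finite, and the reduction in the proof of Theorem~\ref{thm:finite} applies.
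\end{proof}

For a semigroup $S$ with a finite generating set, let $\gamma(n)$ be the number of elements that are products of at most $n$ generators. The function $\gamma+1$ is submultiplicative, so the \defterm{growth rate}
\[
\lim_n\gamma(n)^{1/n}=\inf_n\,(\gamma(n)+1)^{1/n}
\]
exists and is at least $1$.

\begin{theorem}
\label{thm:growth}
A real number $\theta$ is the growth rate of a word-hyperbolic semigroup with respect to some finite generating set if and only if $\theta\ge1$ and $\theta$ is right-computable. Every such $\theta$ is attained by an infinite word-hyperbolic semigroup satisfying $x^4=0$.
\end{theorem}

\begin{proof}
In a word-hyperbolic semigroup the word problem is soluble. So $\gamma$ is computable, and the infimum above is right-computable.

Conversely, let $\theta\ge1$ be right-computable. Write $\log_2\theta=k+s$, where $k\geq 0$ is an integer and $0\le s<1$. Then $s$ is right-computable. Hertling \& Spandl \cite{hs} proved that every right-computable number between $0$ and $1$ is the entropy of a binary subshift whose language of factors is decidable. Taking the product of such a subshift with the full shift on $2^k$ letters gives a non-empty effectively closed subshift $X(W)$ of entropy $\log_2\theta$. By Theorem~\ref{thm:sim}, $X(K)$ has the same entropy.

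Let $p(n)$ count the factors of length $n$ of members of $X(K)$, and let $f(n)$ count all words of length $n$ that avoid $K$. Then $p(n)\le f(n)$. Fix $\ell\geq 1$. By compactness there is an $r$ such that, whenever a word of length $\ell+2r$ avoids $K$, its middle $\ell$ letters form a factor of a member of $X(K)$. Cutting a word into blocks of length $\ell$ gives
\[
f(n)\le|A|^{2r+\ell}\,p(\ell)^{n/\ell}.
\]
Since $p(\ell)^{1/\ell}\to\theta$, it follows that $f(n)^{1/n}\to\theta$. For $S_W$ with generating set $A$, the number $\gamma(n)$ differs from $f(1)+\cdots+f(n)$ by at most $1$. So the growth rate is $\theta$.
\end{proof}

\section{Being regular or inverse}
\label{sec:regular}

Being completely simple and being a Clifford semigroup are decidable \cite[\S\S~9--10]{cp}. This section shows that the wider properties of being regular and being inverse are not. The construction uses the theorem of Cain \& Maltcev on monadic systems, in the form given in \cite[\S~5]{cp}.

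\begin{theorem}[{\cite[Theorem~3.1]{cm}}]
\label{thm:cm}
Consider a confluent length-reducing rewriting system over a finite alphabet $A$. Suppose that every right-hand side is a letter and that, for each letter, the corresponding left-hand sides form a context-free language. Then the semigroup it presents has an interpreted word-hyperbolic structure with $L=A^+$, computable from grammars for these languages.
\end{theorem}

Let $\Gamma$ be a context-free grammar over an alphabet $B$. Let $R$ be the set of non-empty freely reduced words over $B\cup B^{-1}$, and let
\[
H=(R-B^+)\cup\bigl(L(\Gamma)-\{\emptyword\}\bigr).
\]
Then $H$ is context-free, and $H=R$ if and only if $B^+\subseteq L(\Gamma)$. Let $A=B\cup B^{-1}\cup\{i,e,z\}$, where $i,e,z$ are new letters. Let $S_\Gamma$ be the semigroup presented by the rules
\begin{gather*}
ia\to a,\quad ai\to a,\quad za\to z,\quad az\to z\qquad(a\in A),\\
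bb^{-1}\to i,\quad b^{-1}b\to i\qquad(b\in B),\\
ee\to e,\qquad eke\to z\qquad(k\in H).
\end{gather*}

\begin{lemma}
\label{lem:inverse}
The semigroup $S_\Gamma$ has an interpreted word-hyperbolic structure computable from $\Gamma$. If $H=R$, it is inverse. If $H\ne R$, it is not regular.
\end{lemma}

\begin{proof}
The rules not involving $z$ form a confluent system for the monoid free product of the free group on $B$ and the monoid $\{i,e\}$, with identity $i$. Rewriting never removes the last $z$ from a word, and every word containing $z$ reduces to $z$. An occurrence of $eke$ with $k\in H$ can overlap a different occurrence of a left-hand side only in its first or last letter. Applying that other rule leaves either a letter $z$ or an intact factor $eke$. So all critical pairs resolve, and Theorem~\ref{thm:cm} applies.

Suppose $H=R$. The elements of $S_\Gamma$ are $z$, the elements of the free group, and the elements $geg'$ with $g,g'$ in the free group. They are all regular, since
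\[
(geg')(g'^{-1}eg^{-1})(geg')=geg'.
\]
The idempotents are $i$, $z$, and the elements $geg^{-1}$. The product of two distinct idempotents of the last kind is $z$. So idempotents commute and $S_\Gamma$ is inverse.

Suppose $k\in R-H$, so that $eke$ is irreducible. For any word $s$, the normal form of $ese$ is either $z$ or a word $v$ that begins and ends with $e$. The normal form of $(eke)s(eke)$ is then $z$ or $ekvke$, respectively. Neither is $eke$, so $eke$ is not a regular element.
\end{proof}

It is undecidable whether $B^+\subseteq L(\Gamma)$ \cite[Theorem~8.11]{hu}, and so Lemma~\ref{lem:inverse} gives the following result.

\begin{theorem}
\label{thm:regular}
No algorithm decides, from an interpreted word-hyperbolic structure, whether the semigroup it describes is regular. The same holds for being inverse.
\end{theorem}

\section{Zeroes \& Green's relations}
\label{sec:green}

The natural tests for a zero and for the relations $\mathcal D$ and $\mathcal J$ involve intersections of context-free languages. These intersections can be avoided by concentrating on shortest representatives. Throughout this section, $(A,L,M)$ is an interpreted structure for $S$.

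\begin{theorem}
\label{thm:zero}
There is an algorithm that decides, from an interpreted word-hyperbolic structure, whether the semigroup it describes has a zero, and finds a representative of the zero if there is one.
\end{theorem}

\begin{proof}
Compute a constant $n$ for Ogden's lemma \cite[Lemma~6.2]{hu} applied to $M$. Suppose that $S$ has a zero, with shortest representative $z\in L$, and that $|z|\ge n$. In the word $z\#_1z\#_2z^\rev\in M$, mark the positions of the third block $z^\rev$. Ogden's lemma gives two factors that together contain a marked position and whose deletion leaves a word $u\#_1v\#_2w^\rev\in M$.

Neither factor can contain $\#_1$ or $\#_2$, so each lies within one block. One of them meets the third block. Hence $|w|<|z|$, and at least one of the first two blocks is unchanged. Thus $u=z$ or $v=z$, so $w$ represents the zero. This contradicts the choice of $z$.

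It therefore suffices to test, for each $z\in L$ of length less than $n$, whether $\elt a\,\elt z=\elt z\,\elt a=\elt z$ for all $a\in A$.
\end{proof}

\begin{lemma}
\label{lem:short}
Let $P\subseteq A^*\#D^*$ be context-free, where $\#\notin A\cup D$. One can compute a regular language $Y\subseteq A^*$ such that:
\begin{enumerate}
\item if $u\in Y$, then $u\#v\in P$ for some $v$;
\item if $u\#v\in P$, and $u'\#v\notin P$ for all $u'$ shorter than $u$, then $u\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $P$ is non-empty and take a grammar as in Subsection~\ref{sec:grammars}. Choose $k$ so that every lateral non-terminal derives a word of length at most $k$. Let $Y$ be accepted by the following automaton. Its states are the central non-terminals, its initial state is the start symbol, and $X$ is final if $X\to\#$ is a production. For $U$ lateral, a production $X\to X'U$ gives an $\emptyword$-edge from $X$ to $X'$. A production $X\to UX'$ gives an edge from $X$ to $X'$ labelled by each word of length at most $k$ derived from $U$.

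An accepting path extends to a derivation, which proves (1). In the situation of (2), take a derivation tree of $u\#v$. No lateral node to the left of $\#$ has a yield longer than $k$, since otherwise $u$ could be shortened without changing $v$. So the central nodes trace an accepting path labelled $u$.
\end{proof}

Let $x\in L$. Apply Lemma~\ref{lem:short} to the reversal of $M\cap x\#_1L\#_2L^\rev$, with $\#_2$ as $\#$. The result is a regular language $Y_x\subseteq L$ whose words represent elements of $\elt xS$, and which contains every shortest representative in $L$ of every element of $\elt xS$. In the same way, $M\cap L\#_1x\#_2L^\rev$ gives a regular language ${}_xY\subseteq L$ with the corresponding properties for $S\elt x$.

\begin{theorem}
\label{thm:green}
There is an algorithm that takes an interpreted word-hyperbolic structure and two words $x,y\in L$, and decides whether $\elt x\gJ\elt y$ and whether $\elt x\gD\elt y$.
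\end{theorem}

\begin{proof}
We have $\elt y\in S^1\elt xS^1$ if and only if either $\elt y=\elt x$ or $M$ meets the regular language
\[
\bigl(x\#_1L\ \cup\ L\#_1x\ \cup\ L\#_1Y_x\bigr)\#_2y^\rev .
\]
This can be tested, so $\mathcal J$ is decidable.

Next, $\elt x\gD\elt y$ if and only if $\elt x\gR\elt y$, or $\elt x\gL\elt y$, or there is a word $t\in L$ with
\begin{equation}
\label{eq:D}
\elt t\in\elt xS\cap S\elt y,\qquad \elt x\in\elt tS,\qquad \elt y\in S\elt t.
\end{equation}
The first two possibilities can be tested. For the third, let $Y=Y_x\cap{}_yY$. Apply Lemma~\ref{lem:short} to $P=M\cap Y\#_1L\#_2x^\rev$, with $\#_1$ as $\#$, to obtain a regular language $Y'$. Every $t\in Y'$ satisfies the first two conditions in \eqref{eq:D}. We claim that if \eqref{eq:D} has a solution, then it has one in $Y'$.

Let $t$ be a shortest solution. It is a shortest representative of $\elt t$, so $t\in Y$. Choose $p,q\in L$ with $\elt x\,\elt p=\elt t$ and $\elt t\,\elt q=\elt x$. Then $t\#_1q\#_2x^\rev\in P$. Suppose also that $t'\#_1q\#_2x^\rev\in P$. Then $\elt{t'}\in S\elt y\subseteq S\elt t$. Since $\elt t\,\elt q\,\elt p=\elt t$, right multiplication by $\elt q\,\elt p$ fixes every element of $S\elt t$. Hence
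\[
\elt{t'}=\elt{t'}\,\elt q\,\elt p=\elt x\,\elt p=\elt t,
\]
and so $|t'|\ge|t|$. By Lemma~\ref{lem:short}(2), $t\in Y'$, which proves the claim.

Thus \eqref{eq:D} has a solution if and only if $M$ meets $L\#_1Y'\#_2y^\rev$, and this can be tested.
\end{proof}

\section{Being cancellative}
\label{sec:canc}

Let $(A,L,M)$ be an interpreted structure for $S$. The strategy is to remove words from $L$ in two stages. The first makes right multiplication by generators rational, and the second aims at unique representatives. Both constructions can be carried out for any $S$. If $S$ is right-cancellative they leave every element represented, and the resulting language can be used to verify right-cancellativity.

\begin{lemma}
\label{lem:thin}
One can compute a regular language $L'$ with $A\subseteq L'\subseteq L$, and transducers for the relations
\[
\rho_a=\{(u,w)\in L'\times L':\elt u\,\elt a=\elt w\}\qquad(a\in A),
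\]
such that, if $S$ is right-cancellative, then $L'$ maps onto $S$.
\end{lemma}

\begin{proof}
For each $a\in A$, take a grammar $\Gamma_a$ as in Subsection~\ref{sec:grammars} for
\[
\{u\#w^\rev:u\#_1a\#_2w^\rev\in M\}.
\]
Let $\mathcal G$ consist of the grammars $\Gamma_a$ and their reversals. If $S$ is right-cancellative, each grammar in $\mathcal G$ has the following property:
\begin{equation}
\label{eq:determ}
\text{if it generates $u\#w^\rev$ and $u'\#w^\rev$, then $\elt u=\elt{u'}$.}
\end{equation}
Indeed, $\elt u\,\elt a=\elt w=\elt{u'}\,\elt a$ in the case of $\Gamma_a$, and $\elt u=\elt w\,\elt a=\elt{u'}$ in the case of its reversal.

Call two words \defterm{interchangeable} if they have the same image in the syntactic monoid of $L$ and their reversals do too. This relation has finitely many classes, all regular. One can therefore compute $k\ge1$ such that, whenever a lateral non-terminal of a grammar in $\mathcal G$ derives a word $x$, it also derives a word of length at most $k$ interchangeable with $x$.

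Fix a grammar in $\mathcal G$ and form an automaton whose states are all its non-terminals, with the start symbol as initial state. Each production $U\to U_1U_2$ gives an $\emptyword$-edge from $U$ to $U_1$. If $U_1$ is lateral, it also gives an edge from $U$ to $U_2$ labelled by each word of length at most $k$ derived from $U_1$. For a lateral non-terminal $X$, let $P_X$ be the regular language of labels of paths from the initial state to $X$. Let $J_X$ be the finite set of words $x$ derived from $X$ with $k<|x|\le2k$. Define
\[
L'=L-\bigcup P_XJ_XA^*,
\]
where the union is over all grammars in $\mathcal G$ and all their lateral non-terminals. This language is regular and contains $A$, since only words of length at least $2$ are removed.

\medskip
\noindent\emph{The relations $\rho_a$ are rational.} Call a lateral node of a derivation tree \defterm{long} if its yield has length greater than $k$. Suppose a derivation tree of $u\#w^\rev$ has a long node to the left of $\#$. Among the long nodes with no long child, choose the leftmost, and let $X$ be its label. Its yield lies in $J_X$. Every subtree hanging to the left of the path from the root to this node is lateral and is not long, since otherwise it would contain an earlier choice. Hence $u\in P_XJ_XA^*$, and so $u\notin L'$. Applying this to the reversed grammar shows that a long node to the right of $\#$ forces $w\notin L'$.

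So for $u,w\in L'$, no derivation tree of $u\#w^\rev$ in $\Gamma_a$ has a long node. Form a transducer whose states are the central non-terminals of $\Gamma_a$, with initial and final states as in Lemma~\ref{lem:short}. For $U$ lateral and $x$ a word of length at most $k$ derived from $U$, a production $X\to UX'$ gives an edge from $X$ to $X'$ labelled $(x,\emptyword)$. Similarly, $X\to X'U$ gives one labelled $(\emptyword,x^\rev)$. The restriction to $L'\times L'$ of the relation accepted by this transducer is $\rho_a$.

\medskip
\noindent\emph{If $S$ is right-cancellative, then $L'$ maps onto $S$.} Let $u\in L-L'$. Write $u=pxq$ with $p\in P_X$ and $x\in J_X$, for some grammar in $\mathcal G$. Let $x'$ be a word of length at most $k$ that is derived from $X$ and is interchangeable with $x$. By the definition of $P_X$, and since there are no useless symbols, the start symbol derives $pXq_0\#w^\rev$ for some $q_0,w\in A^*$. Then \eqref{eq:determ} gives $\elt{pxq_0}=\elt{px'q_0}$.

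The words $x$ and $x'$ are non-empty, so cancelling the letters of $q_0$ gives $\elt{px}=\elt{px'}$. Therefore $px'q$ represents $\elt u$. It lies in $L$ by interchangeability, and it is shorter than $u$. It follows that every shortest representative in $L$ belongs to $L'$.
\end{proof}

The first step in the next proof is Johnson's reduction of a rational equivalence relation to one with finite classes \cite{johnson}. The second selects lexicographically least words, as is done for automatic groups \cite[\S~2.5]{epstein}. Such words need not form a regular language for a general rational equivalence relation \cite{johnson}, and this is where cancellativity is used.

\begin{lemma}
\label{lem:section}
Let $L'\subseteq A^+$ be a regular language mapping onto $S$, and suppose that a transducer is given for
\[
E=\{(u,v)\in L'\times L':\elt u=\elt v\}.
\]
One can compute a regular language $N\subseteq L'$ such that, if $S$ is right-cancellative, then $N$ maps bijectively onto $S$.
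\end{lemma}

\begin{proof}
Arrange that each edge of the transducer reads exactly one letter, on one of the two tapes. Let $n$ be the number of states. Remove from $L'$ the first component of every accepting path that contains a non-empty cycle reading only the first tape. The removed words form a finite union of products of three regular languages, with one product for each state at which the cycle may be based. So the remaining language $L''$ is regular.

Deleting such a cycle gives a shorter representative of the same element. Hence $L''$ still maps onto $S$. If $u\in L''$ and $(u,w)\in E$, then an accepting path for $(u,w)$ never has $n$ consecutive edges reading the first tape, so $|u|<n(|w|+1)$. Each element of $S$ thus has finitely many representatives in $L''$. Let $E''=E\cap(L''\times L'')$.

Order $A$ linearly. Write $v\prec u$ if $v^\rev$ precedes $u^\rev$ lexicographically, a proper prefix of a word preceding that word. Let
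\[
Q=\bigcup_{a'<a}\bigl(A^*a\times A^*a'\bigr)\ \cup\ \bigcup_{a\in A}\bigl(A^+a\times\{a\}\bigr).
\]
For non-empty words $u$ and $v$, we have $v\prec u$ if and only if $u=ps$ and $v=p's$ for some $(p,p')\in Q$ and $s\in A^*$.

For each class $\mu$ of the syntactic congruence of $L''$, choose a word $s_\mu\in\mu$ and let
\[
D_\mu=\{p:\text{$(p,p')\in Q$ and $(ps_\mu,p's_\mu)\in E''$ for some $p'$}\}.
\]
The relation $E''$ is rational and $Q$ is a finite union of products of regular languages. So $D_\mu$ is effectively regular, and hence so is
\[
N=L''-\bigcup_\mu D_\mu\,\mu .
\]

Suppose $S$ is right-cancellative. For non-empty $p,p'$ and any $s\in\mu$, each of the equations $\elt{ps}=\elt{p's}$ and $\elt{ps_\mu}=\elt{p's_\mu}$ is equivalent to $\elt p=\elt{p'}$. Replacing $s$ by $s_\mu$ also preserves membership of $L''$. Hence $(ps,p's)\in E''$ if and only if $(ps_\mu,p's_\mu)\in E''$. It follows that $N$ consists of those $u\in L''$ for which no $v\in L''$ satisfies $v\prec u$ and $\elt v=\elt u$. Each element has a finite non-empty set of representatives in $L''$, and $\prec$ is a linear order. So exactly one of these representatives lies in $N$.
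\end{proof}

\begin{algorithm}
\label{alg:canc}
~

\textit{Input:} An interpreted word-hyperbolic structure $(A,L,M)$ for $S$.

\textit{Output:} \emph{Yes} and a regular language $N\subseteq L$ if $S$ is right-cancellative; \emph{No} otherwise.

\textit{Method:} The answer is \emph{No} as soon as a test fails.
\begin{enumerate}
\item Compute $L'$ and the relations $\rho_a$ by Lemma~\ref{lem:thin}. Test that every $\rho_a$ has domain $L'$.
\item Construct the rational relation
\[
E=\{(a,a):a\in A\}\cup\bigcup_{a\in A}\rho_a^{-1}\rho_a ,
\]
and compute $N$ from $L'$ and $E$ by Lemma~\ref{lem:section}.
\item Test that the image of $N$ under $E$ is $L'$.
\item For each $a\in A$, test that the inverse of $\rho_a\cap(N\times L')$ is a partial function.
\item Output \emph{Yes} and $N$.
\end{enumerate}
\end{algorithm}

The tests in steps 1 and 3 compare regular languages, and those in step 4 are decidable by \cite{schutz}.

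\begin{lemma}
\label{lem:correct}
Algorithm~\ref{alg:canc} outputs \emph{Yes} if and only if $S$ is right-cancellative. In that case $N$ maps bijectively onto $S$.
\end{lemma}

\begin{proof}
Since $A\subseteq L'$, the test in step 1 succeeds if and only if $L'$ maps onto $S$. Suppose it does. Then $E$ is the relation required by Lemma~\ref{lem:section}. To see this, note first that $E$-related words represent the same element. Conversely, let $w,w'\in L'$ with $\elt w=\elt{w'}$. If both are letters, they are equal. Otherwise their common value is $\elt u\,\elt a$ for some $u\in L'$ and $a\in A$, and so $(w,w')\in\rho_a^{-1}\rho_a$.

Suppose the output is \emph{Yes}. By step 3, $N$ maps onto $S$. Let $s,s'\in S$ and $a\in A$ satisfy $s\elt a=s'\elt a$. Choose representatives $u,u'\in N$ of $s,s'$ and a representative $w\in L'$ of $s\elt a$. Then $(u,w),(u',w)\in\rho_a$, so $u=u'$ by step 4. Thus right multiplication by each generator is injective, and $S$ is right-cancellative.

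Suppose $S$ is right-cancellative. Step 1 succeeds by Lemma~\ref{lem:thin}. By Lemma~\ref{lem:section}, $N$ maps bijectively onto $S$, so step 3 succeeds. If $u,u'\in N$ and $(u,w),(u',w)\in\rho_a$, then $\elt u=\elt{u'}$ by cancellation, and so $u=u'$. Hence step 4 succeeds.
\end{proof}

\begin{theorem}
\label{thm:canc}
There are algorithms that decide, from an interpreted word-hyperbolic structure, whether the semigroup it describes is right-cancellative, left-cancellative, or cancellative. If it is right- or left-cancellative, then it admits a word-hyperbolic structure with uniqueness, and such a structure can be computed.
\end{theorem}

\begin{proof}
Right-cancellativity is decided by Algorithm~\ref{alg:canc}. When it holds, the triple
\[
\bigl(A,\ N,\ M\cap N\#_1N\#_2N^\rev\bigr)
\]
is a structure with uniqueness.

The opposite semigroup of $S$ has the language of representatives $L^\rev$, with multiplication table
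\[
\{v^\rev\#_1u^\rev\#_2w:u\#_1v\#_2w^\rev\in M\}.
\]
To construct this table, start from $\$M^\rev$, where $\$$ is a new symbol. Take the cyclic shifts of its words that begin with $\#_2$, delete that symbol, and rename $\$$ as $\#_2$. Context-free languages are effectively closed under cyclic shift \cite{maslov}, so this gives an interpreted structure for the opposite semigroup. Applying Algorithm~\ref{alg:canc} to it decides whether $S$ is left-cancellative. If so, the reversal of the output language is a regular subset of $L$ that maps bijectively onto $S$, and this gives a structure with uniqueness as before.

Cancellativity is the conjunction of the two one-sided properties.
\end{proof}

\section{Open problems}
\label{sec:open}

The infinite semigroups $S_W$ of Section~\ref{sec:finite} are not finitely presented. Indeed, finitely many forbidden words cannot exclude all periodic words while allowing arbitrarily long ones.

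\begin{question}
Is finiteness decidable when a finite presentation is supplied along with the word-hyperbolic structure? Does every infinite finitely presented word-hyperbolic semigroup contain an element of infinite order?
\end{question}

The semigroups that make the isomorphism problem undecidable in \cite[\S~5]{cp} have zeroes. Theorem~\ref{thm:canc} suggests that the cancellative case may be better behaved.

\begin{question}
Is the isomorphism problem decidable for cancellative word-hyperbolic semigroups?
\end{question}

\end{document}
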